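\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\T}{{\mathcal T}}
\newcommand{\sv}{{\tt v}}
\newcommand{\sV}{{\tt V}}
\begin{document}
\title{{\bf The speed of biased random walks on Galton-Watson trees,
up to a factor of two}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the $\lambda$-biased random walk on a supercritical Galton-Watson
tree whose offspring law has finite mean $m$. Leaves are allowed, and no
further moment is assumed. For $\lambda\neq1$, the known expression for the
speed $\sv(\lambda)$ involves the law of the conductance of the tree, which is
not explicit. We give an explicit function $\sV(\lambda)$ that agrees with the
speed up to a factor $1+\min(\lambda,1/\lambda)$, for every offspring law and
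every $\lambda$ at which the speed is positive. We prove that $\sV$ is always
unimodal. Hence the conjectured unimodality of the speed holds for all
offspring laws up to a factor $4$; the exact conjecture is not settled here.
We also show that $\sv/\sV\to1$ as $\lambda\uparrow m$. This gives the Einstein
relation under a second moment assumption, and its replacement when the
variance is infinite. The proofs write the speed in terms of the moments of one
random variable, and use the convexity of the reciprocals of these moments.
\end{abstract}

\section{Introduction and statement of results}
\label{sec-intro}

Let $\{p_k\}_{k\ge0}$ be an offspring law with generating function $f$, mean
$m\in(1,\infty)$ and extinction probability $q$. Let $\T$ be the corresponding
Galton-Watson tree, conditioned to be infinite. The $\lambda$-biased random
walk $\{X_n\}_{n\ge0}$ starts at the root. At each step it picks a neighbor of
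its position, giving weight $\lambda$ to the parent and weight $1$ to each
child. Write $|X_n|$ for its distance from the root, and put $\lambda_c=f'(q)$.
The following facts are known.
\begin{itemize}
\item The walk is transient exactly when $\lambda<m$ (Lyons \cite{Ly}).
\item The speed $\sv(\lambda)=\lim_n|X_n|/n$ exists and is deterministic. It is
positive exactly when $\lambda_c<\lambda<m$ (Lyons, Pemantle and Peres
\cite{LPP96}).
\item If $p_0=0$ and the offspring law has exponential tails, then
$|X_n|-n\sv$ satisfies a quenched central limit theorem for all $\lambda\le m$
(Peres and Zeitouni \cite{PZ}).
\end{itemize}

We are concerned with the value of the speed. At $\lambda=1$ it was computed in
\cite{LPP95}. For general $\lambda$, A\"{\i}d\'ekon \cite{Ai} expressed it
through independent copies of the conductance of the tree, see (\ref{eq-Ai})
below. The law of the conductance is known only as a solution of a
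distributional fixed point equation. There is the explicit upper bound
$\sv\le(m-\lambda)/(m+\lambda)$, see \cite{Vi,Ai}, but it can exceed the speed
by an arbitrarily large factor.

To state our main result, set
$$g(s)=\frac{f(q+(1-q)s)-q}{1-q}=\sum_{k\ge1}g_ks^k\,,\qquad
r=\frac{q}{1-q}\,.$$
Thus $\{g_k\}$ is the offspring law of the subtree of vertices with infinitely
many descendants. It has mean $m$, and $g_1=\lambda_c$. The function
$$\Lambda(t)=\sum_{k\ge1}g_k\,\frac{kt}{t+k-1}$$
is an increasing bijection from $(0,\infty)$ onto $(\lambda_c,m)$, with
$\Lambda(1)=1$. For $\lambda\in(\lambda_c,m)$, let $t=t(\lambda)$ solve
$\Lambda(t)=\lambda$, and define
\begin{equation}
\label{eq-V}
\sV(\lambda)=\left(\sum_{k\ge1}g_k\frac{k-\lambda}{k+t}\right)\Bigg/
\left(\sum_{k\ge1}g_k\frac{k+\lambda}{k+t}+\frac{2r\lambda}{t}\right).
\end{equation}

\begin{theorem}
\label{theo-main}
Let $\delta(\lambda)=\min(\lambda,1/\lambda)$. For every offspring law with
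$1<m<\infty$ and every $\lambda\in(\lambda_c,m)$,
$$\frac{1}{1+\delta(\lambda)}\le\frac{\sv(\lambda)}{\sV(\lambda)}
\le1+\delta(\lambda)\,.$$
Further, $\sv(1)=\sV(1)$.
\end{theorem}

The factor in Theorem \ref{theo-main} never exceeds $2$. It tends to $1$ for
strong bias in either direction, uniformly in the offspring law. On a regular
tree $\sV=\sv$. For $p_0=1/4$ and $p_2=3/4$, formula (\ref{eq-V}) reads
$$\sV(\lambda)=\frac{(2\lambda-1)(3-2\lambda)(3-\lambda)}
{-4\lambda^3+4\lambda^2+33\lambda-9}\,,\qquad \frac12<\lambda<\frac32\,.$$
One obtains $\sV$ from A\"{\i}d\'ekon's formula by replacing the conductance of
each infinite subtree with a constant, chosen self-consistently. This is the
effective medium idea from physics, see e.g.\ \cite{Ki}. Theorem
\ref{theo-main} bounds its error at arbitrarily strong disorder.

Our motivation is the shape of the curve $\lambda\mapsto\sv(\lambda)$. Lyons,
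Pemantle and Peres \cite{LPP97} asked whether it is decreasing when $p_0=0$.
See \cite{BFS,SWX,MK,Sc} for results under restrictions on $\lambda$ or on the
offspring law. When $p_0>0$, the finite subtrees act as traps, and the curve is
expected to be unimodal, see the survey \cite{BF}. Both predictions hold for
$\sV$.

\begin{theorem}
\label{theo-shape}
If $p_0=0$, then $\sV$ is strictly decreasing on $(\lambda_c,m)$. If $p_0>0$,
then there is a $\lambda_*\in(\lambda_c,m)$ such that $\sV$ is strictly
increasing on $(\lambda_c,\lambda_*]$ and strictly decreasing on
$[\lambda_*,m)$.
\end{theorem}

Theorems \ref{theo-main} and \ref{theo-shape} immediately give the following.

\begin{corollary}
\label{cor-uni}
Let $\lambda_c<\lambda_1<\lambda_2<\lambda_3<m$ and
$\delta=\max_i\delta(\lambda_i)$. Then
$$\sv(\lambda_2)\ge\frac{\min\{\sv(\lambda_1),\sv(\lambda_3)\}}{(1+\delta)^2}
\ge\frac14\min\{\sv(\lambda_1),\sv(\lambda_3)\}\,.$$
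\end{corollary}

Unimodality of $\sv$ is the same inequality with the constant $1$, and we do
not prove that. Corollary \ref{cor-uni} already distinguishes the model from a
close relative: for the continuous time walk of \cite{BHOZ}, no such inequality
holds with any positive constant, even without leaves. See Theorem
\ref{theo-cont} in Section \ref{sec-cont}.

At the critical bias, the approximation is asymptotically exact.

\begin{theorem}
\label{theo-crit}
For every offspring law with $1<m<\infty$, as $\lambda\uparrow m$,
\begin{equation}
\label{eq-crit}
\sv(\lambda)\sim\sV(\lambda)\sim\frac{(1-q)(m-1)}{2t(\lambda)}\,.
\end{equation}
In particular, if $m-f'(1-u)\sim cu^{\gamma-1}$ as $u\downarrow0$, for some
$c>0$ and $\gamma\in(1,2]$, then
\begin{equation}
\label{eq-stable}
\sv(\lambda)\sim\frac{m-1}{2}
\left(\frac{m-\lambda}{c\,\Gamma(\gamma)}\right)^{1/(\gamma-1)}.
\end{equation}
\end{theorem}

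If $f''(1)<\infty$, then $\gamma=2$ and $c=f''(1)$. In that case
(\ref{eq-stable}) says that $\sv(\lambda)\sim\frac12\sigma^2\log(m/\lambda)$,
where $\sigma^2=m(m-1)/f''(1)$. Under the assumptions of \cite{PZ}, $\sigma^2$
is the variance in the central limit theorem at $\lambda=m$, and this is the
Einstein relation of Ben Arous, Hu, Olla and Zeitouni \cite{BHOZ}. They proved
it for $p_0=0$ and exponential tails, and expected moment bounds to suffice.

In Section \ref{sec-rep} we rewrite A\"{\i}d\'ekon's formula. Theorem
\ref{theo-main} is proved in Section \ref{sec-main}, using two propositions
whose proofs occupy Sections \ref{sec-convex} and \ref{sec-kernel}. Theorems
\ref{theo-shape} and \ref{theo-crit} are proved in Section \ref{sec-shape}.

\section{A moment representation of the speed}
\label{sec-rep}

Fix $\lambda\in(\lambda_c,m)$ and write $\alpha=\lambda-1$. Add a parent to the
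root of an unconditioned Galton-Watson tree. Let $\widetilde\beta$ be the
probability, given the tree, that the walk started at the root never visits
this parent. We use the following results of \cite{Ai}.

First, by \cite[Theorem 1.1]{Ai}, if $d$ has law $\{p_k\}$, the
$\widetilde\beta_i$ are copies of $\widetilde\beta$, and all are independent,
then
\begin{equation}
\label{eq-Ai}
\sv=E\left[\frac{(d-\lambda)\widetilde\beta_0}
{\alpha+\sum_{i=0}^d\widetilde\beta_i}\right]\Bigg/
E\left[\frac{(d+\lambda)\widetilde\beta_0}
{\alpha+\sum_{i=0}^d\widetilde\beta_i}\right],
\end{equation}
where the integrands vanish when $\widetilde\beta_0=0$. Second,
$\widetilde\beta>0$ exactly when the tree is infinite. Let $\beta$ have the law
of $\widetilde\beta$ given this event. By \cite[Lemma 4.2]{Ai} and its proof,
\begin{equation}
\label{eq-int}
\alpha+\beta>0\quad\mbox{a.s.},\qquad E\frac{1}{\alpha+\beta}<\infty\,.
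\end{equation}
Third, $\widetilde\beta=\Sigma/(\lambda+\Sigma)$, where $\Sigma$ is the sum of
the corresponding probabilities at the children of the root, see
\cite[Section 4.1]{Ai}.

Let $\beta_0,\beta_1,\ldots$ be independent copies of $\beta$, let
$S_k=\beta_1+\cdots+\beta_k$, and let $\nu$ be an independent variable with law
$\{g_k\}$. Only children with infinite subtrees contribute to $\Sigma$.
Therefore,
\begin{equation}
\label{eq-rde}
\beta\stackrel{d}{=}\frac{S_\nu}{\lambda+S_\nu}\,.
\end{equation}

Put $\varphi(y)=Ee^{-y\beta}$, and for $k\ge0$ put
\begin{equation}
\label{eq-R}
R_k=E\frac{\beta_0}{\alpha+\beta_0+S_k}
=\int_0^\infty e^{-\alpha y}\varphi(y)^k\,|\varphi'(y)|\,dy\,.
\end{equation}
These numbers are finite by (\ref{eq-int}). By exchangeability,
\begin{equation}
\label{eq-exch}
kR_{k-1}=E\frac{S_k}{\alpha+S_k}\,,\qquad k\ge1\,.
\end{equation}
Let $\xi=\varphi(Y)$, where $Y$ has density $e^{-\alpha y}|\varphi'(y)|/R_0$.
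Then $0<\xi<1$ and $E\xi^k=R_k/R_0$. Define
\begin{equation}
\label{eq-AC}
A=\frac1\lambda E[\xi g'(\xi)]\,,\qquad C=Eg(\xi)\,,\qquad J=A-C\,.
\end{equation}

\begin{lemma}
\label{lem-rep}
We have $Eg'(\xi)=\lambda$ and
\begin{equation}
\label{eq-rep}
\sv=\frac{J}{A+C+2r}
=\frac{\sum_kg_k(k-\lambda)R_k}{\sum_kg_k(k+\lambda)R_k+2r\lambda R_0}\,.
\end{equation}
\end{lemma}
{\bf Proof of Lemma \ref{lem-rep}}
If $\beta=S/(\lambda+S)$, then $\lambda\beta/(\alpha+\beta)=S/(\alpha+S)$.
Hence (\ref{eq-rde}) and (\ref{eq-exch}) give
\begin{equation}
\label{eq-sum}
\lambda R_0=\sum_{k\ge1}g_kkR_{k-1}\,,
\end{equation}
which is the first claim.

The Laplace transform of $\widetilde\beta$ is $q+(1-q)\varphi$. With
$\eta=q+(1-q)\xi$, we get as in (\ref{eq-R}) that
$$E\frac{\widetilde\beta_0}{\alpha+\sum_{i=0}^k\widetilde\beta_i}
=(1-q)R_0\,E\eta^k\,.$$
Thus (\ref{eq-Ai}) reads
$\sv=E[\eta f'(\eta)-\lambda f(\eta)]/E[\eta f'(\eta)+\lambda f(\eta)]$.
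Since $f'(\eta)=g'(\xi)$ and $f(\eta)=q+(1-q)g(\xi)$, the first claim gives
$$E[\eta f'(\eta)]=(1-q)\lambda(r+A)\,,\qquad Ef(\eta)=(1-q)(r+C)\,.$$
This proves the first equality in (\ref{eq-rep}). The second follows on
multiplying numerator and denominator by $\lambda R_0$.
\qed

Let $\xi_*$ have the Beta density $ts^{t-1}$ on $(0,1)$, where $t=t(\lambda)$.
Then $E\xi_*^k=t/(t+k)$, so that $Eg'(\xi_*)=\Lambda(t)=\lambda$. A star on a
quantity defined from $\xi$ will mean that $\xi$ is replaced by $\xi_*$. With
this convention, (\ref{eq-V}) becomes
\begin{equation}
\label{eq-repV}
\sV=\frac{J_*}{A_*+C_*+2r}\,.
\end{equation}
We also set
\begin{equation}
\label{eq-B}
B=1-\sum_{k\ge1}g_kE\xi_*^{k-1}=\sum_{k\ge1}g_k\frac{k-1}{t+k-1}\in(0,1)\,.
\end{equation}
The equation $\Lambda(t)=\lambda$ is then equivalent to
\begin{equation}
\label{eq-tB}
\alpha=(t-1)B\,.
\end{equation}
The number $B$ is the effective conductance of the approximation: replacing
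every $\beta_i$ in (\ref{eq-R}) by $B$ turns $R_k$ into $1/(t+k)$.

\section{Reciprocal moments, comparison with a Beta law, and proof of Theorem
\ref{theo-main}}
\label{sec-main}

We must compare $\xi$ with $\xi_*$. The argument has three steps.
\begin{itemize}
\item The sequence $1/E\xi_*^k$ is linear in $k$. We show that $1/E\xi^k$ is
concave for $\lambda\le1$ and convex for $\lambda>1$, with quantitative bounds
(Proposition \ref{prop-convex}). This suffices when $\lambda\le1$.
\item When $\lambda>1$, the numerator in (\ref{eq-rep}) has terms of both
signs, which can nearly cancel. We rewrite it as a sum of nonnegative terms and
bound each of them from above (Lemmas \ref{lem-KL} and \ref{lem-upper}).
\item The matching lower bound comes from a second use of the recursion
(\ref{eq-rde}), which expresses $J$ as a positive quadratic form (Proposition
\ref{prop-lower}).
\end{itemize}

The next two propositions are proved in Sections \ref{sec-convex} and
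\ref{sec-kernel}.

\begin{proposition}
\label{prop-convex}
Let $h_k=1/R_k$.\\
a) If $\lambda\le1$, then $h_k$ is concave in $k$, and
$h_0+k\le h_k\le\lambda+k$ for all $k\ge0$.\\
b) If $\lambda>1$, then $h_k$ is convex in $k$, and
$$\frac{\lambda}{\lambda+1}\le h_{k+1}-h_k\le1\qquad\mbox{for all }k\ge0\,.$$
\end{proposition}

\begin{proposition}
\label{prop-lower}
If $\lambda>1$, then $J\ge BA$ and $J_*\ge BA_*$.
\end{proposition}

Write $b_k=1/E\xi^k=h_k/h_0$, so that $b_k^*=1+k/t$. Since
$Eg'(\xi)=Eg'(\xi_*)=\lambda$,
\begin{equation}
\label{eq-match}
\sum_{k\ge1}\frac{g_kk}{b_{k-1}}=\sum_{k\ge1}\frac{g_kk}{b^*_{k-1}}
=\Lambda(t)\,.
\end{equation}

\noindent
{\bf Proof of Theorem \ref{theo-main} for $\lambda\le1$}
By Proposition \ref{prop-convex}, $b_k\ge1+k/h_0$. Hence (\ref{eq-match}) gives
$\Lambda(t)\le\Lambda(h_0)$, that is, $t\le h_0$. It follows that
$t+k\le h_k\le\lambda+k$ for all $k$. When $\lambda=1$ we have $t=1$, so
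$R_k=1/(t+k)$ and $\sv=\sV$. In general,
\begin{equation}
\label{eq-ratio}
\frac{1}{1+\lambda}\le(t+k)R_k\le1\,,\qquad k\ge1\,.
\end{equation}
By (\ref{eq-sum}) and the definition of $t$,
$$(\lambda-g_1)R_0=\sum_{k\ge2}g_kkR_{k-1}\,,\qquad
\frac{\lambda-g_1}{t}=\sum_{k\ge2}\frac{g_kk}{t+k-1}\,.$$
So (\ref{eq-ratio}) holds for $k=0$ too. In the last expression in
(\ref{eq-rep}), every $R_k$ has a nonnegative coefficient. Its numerator and
denominator are therefore those of (\ref{eq-V}), each multiplied by a number in
$[(1+\lambda)^{-1},1]$.
\qed

In the rest of this section $\lambda>1$, so that $t>1$ and $\delta=1/\lambda$.
Let $x=b_1-1$ and $x_*=1/t$. By Proposition \ref{prop-convex}, the increments
$b_{k+1}-b_k$ are nondecreasing and lie in $[x,(1+\delta)x]$. They are also at
most $1/h_0=R_0\le1$. Inserting $1+kx\le b_k\le1+k(1+\delta)x$ in
(\ref{eq-match}), and using that $\Lambda$ is increasing, we obtain
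\begin{equation}
\label{eq-x}
x\le x_*\le(1+\delta)x\,.
\end{equation}
In particular, $\mu:=E\xi$ satisfies $\mu\ge\mu_*$. Set
$$K_k=\frac1{b_1}-\frac1{b_k}\,,\qquad
L_k=k\left(\frac1{b_k}-\frac{1}{b_1b_{k-1}}\right)
=k\,{\rm Cov}(\xi,\xi^{k-1})\,,$$
and let $K=\sum_kg_kK_k$ and $L=\sum_kg_kL_k$. All these numbers are
nonnegative, and $K_1=L_1=0$. As $L={\rm Cov}(\xi,g'(\xi))$, we have
\begin{equation}
\label{eq-dec}
A=\mu+\delta L\,,\qquad C=\mu-K\,,\qquad J=K+\delta L\,.
\end{equation}
The same identities hold with stars.

\begin{lemma}
\label{lem-KL}
We have $L\le K\le B\mu$ and $L_*\le K_*\le B\mu_*$.
\end{lemma}
{\bf Proof of Lemma \ref{lem-KL}}
For $k\ge2$, the inequality $L_k\le K_k$ is equivalent to
$$\frac{(k+1)b_1}{b_k}-1\le\frac{k}{b_{k-1}}\,.$$
Let $z=(b_{k-1}-1)/(k-1)\le1$. By convexity, $b_1\le1+z$ and $b_k\ge1+kz$. So
it is enough to show that
$$\frac{k+z}{1+kz}\le\frac{k}{1+(k-1)z}\,,$$
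and this reduces to $z^2\le z$. Hence $L\le K$.

Next, let $\Delta_k=1/b_{k-1}-1/b^*_{k-1}$. We claim that
$\sum_kg_k\Delta_k\ge0$. This is clear if no $\Delta_k$ is negative. Otherwise,
since $b_k-b_k^*$ is convex and vanishes at $k=0$, there is a $k_0\ge1$ with
$\Delta_k\ge0$ for $k\le k_0$ and $\Delta_k\le0$ for $k>k_0$. Then
(\ref{eq-match}) gives $k_0\sum_kg_k\Delta_k\ge\sum_kg_kk\Delta_k=0$, as
claimed. Using $L_k\ge0$ and (\ref{eq-B}), we get
$$C=\sum_k\frac{g_k}{b_k}\ge\mu\sum_k\frac{g_k}{b_{k-1}}
\ge\mu\sum_k\frac{g_k}{b^*_{k-1}}=\mu(1-B)\,.$$
That is, $K\le B\mu$.

The sequence $b_k^*$ is also convex with increments at most $1$, so the same
proof applies to the starred quantities.
\qed

\begin{lemma}
\label{lem-upper}
We have $J\le(1+\delta)J_*$. Further,
\begin{equation}
\label{eq-Lsmall}
t\max(L,L_*)\le\sum_{k\ge1}g_kk\min(1,2k/t)\,.
\end{equation}
\end{lemma}
{\bf Proof of Lemma \ref{lem-upper}}
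Fix $k\ge2$, and let $y=b_{k-1}-1$ and $y_*=(k-1)x_*$. The bounds on the
increments of $b_k$, together with (\ref{eq-x}), give
\begin{equation}
\label{eq-y}
(1+\delta)^{-1}\le y/y_*\le1+\delta\,.
\end{equation}
For each $c\ge0$, the function $\psi_c(s)=s/((1+s)(1+s+c))$ is increasing on
$[0,1]$, because its derivative has the sign of $1+c-s^2$.

Let $D=(k-1)(1+\delta)x$. Then $b_k\le1+x+D$, and $D\ge y_*$ by (\ref{eq-x}).
Therefore,
$$K_k\le\frac{D}{(1+x)(1+x+D)}\le(1+\delta)(k-1)\psi_{y_*}(x)
\le(1+\delta)(k-1)\psi_{y_*}(x_*)=(1+\delta)K_k^*\,.$$
Next, $b_k\ge1+x+y$, so that
$$\frac{L_k}{k}\le H(x,y):=\frac{xy}{(1+x)(1+y)(1+x+y)}\,,
\qquad\mbox{while}\qquad\frac{L_k^*}{k}=H(x_*,y_*)\,.$$
Monotonicity of $\psi_y$ gives $H(x,y)\le H(x_*,y)$. Also,
$$\frac{\partial\log H}{\partial\log y}
=1-\frac{y}{1+y}-\frac{y}{1+x+y}\in[-1,1]\,.$$
By (\ref{eq-y}), it follows that $L_k\le(1+\delta)L_k^*$. Summing over $k$ and
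using (\ref{eq-dec}) proves the first claim.

For the second, note that $H(x,y)\le x\min(1,y)$, that $x\le x_*=1/t$, and that
$\max(y,y_*)\le2k/t$.
\qed

\noindent
{\bf Proof of Theorem \ref{theo-main} for $\lambda>1$}
Let $w=J/(A+C)$. By (\ref{eq-dec}),
$$w=\frac{J}{2A-J}=\frac{K+\delta L}{2\mu-K+\delta L}\,.$$
Apply Proposition \ref{prop-lower} to the first expression and Lemma
\ref{lem-KL} to the second. This gives
\begin{equation}
\label{eq-w}
\frac{B}{2-B}\le w\le(1+\delta)\frac{B}{2-B}\,.
\end{equation}
The same bounds hold for $w_*$. Hence $(1+\delta)^{-1}\le w/w_*\le1+\delta$.
The same two results give
$$J\ge BA\ge B\mu\ge B\mu_*\ge\frac{K_*+\delta L_*}{1+\delta}
=\frac{J_*}{1+\delta}\,.$$
With Lemma \ref{lem-upper}, we conclude that
$(1+\delta)^{-1}\le J/J_*\le1+\delta$. Finally, by (\ref{eq-rep}) and
(\ref{eq-repV}),
$$\frac1{\sv}=\frac1w+\frac{2r}{J}\,,\qquad
\frac1{\sV}=\frac1{w_*}+\frac{2r}{J_*}\,,$$
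and the theorem follows.
\qed

\section{Proof of Proposition \ref{prop-convex}}
\label{sec-convex}

A Laplace transform is log-convex, and $\beta>0$ almost surely. So
$-\log\varphi$ is a concave increasing bijection of $[0,\infty)$, and its
inverse $\chi$ is convex. Substituting $y=\chi(u)$ in (\ref{eq-R}), we find
that $R_k=R(k)$, where
$$R(z)=\int_0^\infty e^{-(z+1)u-\alpha\chi(u)}\,du\,,\qquad z\ge0\,.$$
Since $R(0)<\infty$, this function is continuous on $[0,\infty)$ and smooth on
$(0,\infty)$. For $z>0$, let $U$ have density $e^{-(z+1)u-\alpha\chi(u)}/R(z)$.
Then
\begin{equation}
\label{eq-second}
\left(\frac1R\right)''(z)=\frac{2(EU)^2-EU^2}{R(z)}\,.
\end{equation}

The sign of (\ref{eq-second}) follows from a standard argument of reliability
theory, see \cite{BP}. If $\alpha>0$, the density of $U$ is log-concave, and
hence so is its tail. Therefore $P(U>a+b)\le P(U>a)P(U>b)$ for all $a,b\ge0$.
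Integrating over $a$ and $b$ gives $EU^2/2\le(EU)^2$, so $1/R$ is convex. If
$\alpha\le0$, the density is log-convex. So is the tail, being an integral of
log-convex functions. The inequalities are then reversed, and $1/R$ is concave.

By (\ref{eq-exch}), (\ref{eq-int}) and dominated convergence,
$kR_{k-1}\to1$. Thus $h_k/k\to1$, and the monotone sequence $h_{k+1}-h_k$
converges to $1$. Its terms are therefore at least $1$ when $\lambda\le1$, and
at most $1$ when $\lambda>1$.

When $\lambda\le1$, the function $s/(\alpha+s)$ is nonincreasing for
$s>-\alpha$. Since $S_{k+1}\le k+1$, (\ref{eq-exch}) gives
$R_k\ge1/(\lambda+k)$. This completes the proof of a).

When $\lambda>1$, symmetrizing in $\beta_0$ and $\beta_1$ gives
\begin{align*}
R_0-R_1&=E\frac{\beta_0\beta_1}{(\alpha+\beta_0)(\alpha+\beta_0+\beta_1)}\\
&=E\left[\frac{\beta_0}{\alpha+\beta_0}\cdot\frac{\beta_1}{\alpha+\beta_1}\cdot
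\frac{2\alpha+\beta_0+\beta_1}{2(\alpha+\beta_0+\beta_1)}\right].
\end{align*}
The last factor is decreasing in $\beta_0+\beta_1\le2$, so it is at least
$\lambda/(\lambda+1)$. As $R_1\le R_0$, we obtain
$$h_1-h_0=\frac{R_0-R_1}{R_0R_1}\ge\frac{R_0-R_1}{R_0^2}
\ge\frac{\lambda}{\lambda+1}\,.$$
By convexity, the same bound holds for all increments. This proves b).
\qed

\section{A positive definite kernel and proof of Proposition \ref{prop-lower}}
\label{sec-kernel}

In this section $\lambda>1$. Write $u_i=1-\beta_i$. For bounded functions $F$
and $G$, let
$$\langle F,G\rangle=E\frac{F(\beta_0)G(\beta_1)}{\lambda-u_0u_1}
=\sum_{j\ge0}\lambda^{-j-1}E[F(\beta_0)u_0^j]\,E[G(\beta_1)u_1^j]\,.$$
This form is symmetric and nonnegative definite. Inside the brackets, we let
$\beta$ stand for the identity function.

\begin{lemma}
\label{lem-edge}
We have $R_0A=\langle\beta,1\rangle$ and $R_0J=\langle\beta,\beta\rangle$.
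\end{lemma}
{\bf Proof of Lemma \ref{lem-edge}}
By (\ref{eq-AC}) and exchangeability,
$$R_0A=\frac1\lambda E\frac{S_\nu}{\alpha+\beta_0+S_\nu}\,,\qquad
R_0C=E\frac{\beta_0}{\alpha+\beta_0+S_\nu}\,.$$
By (\ref{eq-rde}), $\beta'=S_\nu/(\lambda+S_\nu)$ is a copy of $\beta$, and it
is independent of $\beta_0$. With $u'=1-\beta'$, we have
$S_\nu=\lambda\beta'/u'$ and $\alpha+\beta_0+S_\nu=(\lambda-u_0u')/u'$. Hence
$R_0A=\langle1,\beta\rangle$ and $R_0C=\langle\beta,1-\beta\rangle$. Subtracting
gives the formula for $R_0J$.
\qed

\begin{lemma}
\label{lem-jensen}
With $\bar u=1-B$, we have $\langle1,1\rangle\le1/(\lambda-\bar u^2)$.
\end{lemma}
{\bf Proof of Lemma \ref{lem-jensen}}
By Proposition \ref{prop-convex}, $b_k\le1+k/h_0$. So (\ref{eq-match}) gives
$t\ge h_0$, that is, $R_0\ge1/t$. Let $Z=1/(\lambda-u_0)$. By (\ref{eq-tB}),
$$EZ=\frac{1-R_0}{\alpha}\le\frac{t-1}{t\alpha}=\frac{1}{\lambda-\bar u}\,.$$
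For $c\in[0,1]$,
$$\frac{1}{\lambda-cu_0}=\frac{Z}{c+\lambda(1-c)Z}$$
is a concave nondecreasing function of $Z$. By Jensen's inequality,
$E[1/(\lambda-cu_0)]\le1/(\lambda-c\bar u)$. Apply this first with $c=u_1$,
conditionally on $u_1$. Then apply it to $u_1$, with $c=\bar u$.
\qed

\noindent
{\bf Proof of Proposition \ref{prop-lower}}
Let $\omega=J/A=\langle\beta,\beta\rangle/\langle\beta,1\rangle\in(0,1]$. The
Cauchy-Schwarz inequality gives
$\langle\beta,1\rangle\le\omega\langle1,1\rangle$. Since
$\lambda-u_0u_1=\alpha+\beta_0+\beta_1-\beta_0\beta_1$,
\begin{align*}
1&=\alpha\langle1,1\rangle+2\langle\beta,1\rangle-\langle\beta,\beta\rangle
=\alpha\langle1,1\rangle+(2-\omega)\langle\beta,1\rangle\\
&\le\left(\lambda-(1-\omega)^2\right)\langle1,1\rangle\,.
\end{align*}
Lemma \ref{lem-jensen} now yields $(1-\omega)^2\le\bar u^2$. Hence
$\omega\ge B$.

For the starred inequality, let $z_k=t/(t+k-1)$, so that
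$\sum_kg_kz_k=\bar u$. By Jensen's inequality,
$$C_*=\sum_kg_k\frac{tz_k}{t+z_k}\le\frac{t\bar u}{t+\bar u}
=\frac{t\bar u}{\lambda+t\bar u}\,,$$
where the last step uses (\ref{eq-tB}). Directly from the definitions,
$A_*=t(1-C_*)/\lambda$. So the last display says that $C_*\le\bar uA_*$, that
is, $J_*\ge BA_*$.
\qed

\section{The shape of $\sV$: proofs of Theorems \ref{theo-shape} and
\ref{theo-crit}}
\label{sec-shape}

For $s>-1$ and $j\ge1$, let
$$M_j(s)=\sum_{k\ge1}\frac{g_kk}{(s+k)^j}\,,\qquad G(s)=\frac{1}{M_1(s)}\,.$$
The function $G$ is smooth and strictly increasing, with $G(0)=1$ and
$G(\infty)=\infty$.

\begin{lemma}
\label{lem-logconvex}
If $\{g_k\}$ is not a point mass, then $\log G'$ is strictly convex.
\end{lemma}
{\bf Proof of Lemma \ref{lem-logconvex}}
We have $M_j'=-jM_{j+1}$ and $G'=M_2/M_1^2$. Since $M_2M_4\ge M_3^2$,
$$(\log G')''=\frac{6M_4}{M_2}-\frac{4M_3^2}{M_2^2}-\frac{4M_3}{M_1}
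+\frac{2M_2^2}{M_1^2}\ge2\left(\frac{M_3}{M_2}-\frac{M_2}{M_1}\right)^2.$$
The right side is positive, because $M_1M_3>M_2^2$ unless $\{g_k\}$ is a point
mass.
\qed

\noindent
{\bf Proof of Theorem \ref{theo-shape}}
If $\{g_k\}$ is a point mass, then $f'(q)=g_1=0$. This forces $q=0$, and
$\sV=(m-\lambda)/(m+\lambda)$. Assume from now on that $\{g_k\}$ is not a point
mass.

The variable $z=G(t(\lambda))$ increases from $1$ to $\infty$ as $\lambda$ runs
over $(\lambda_c,m)$. Define $\Psi(z)=G(t-1)>0$. Then
$\Psi'(z)=G'(t-1)/G'(t)$, so $\Psi''<0$ by the proof of Lemma
\ref{lem-logconvex}. We have $\lambda=tM_1(t-1)$, $A_*=M_1(t)/M_1(t-1)$ and
$C_*=1-M_1(t)$. Therefore, by (\ref{eq-repV}),
$$\frac{1+\sV}{1-\sV}=\frac{A_*+r}{C_*+r}=\frac{\Psi(z)+rz}{(1+r)z-1}\,.$$
The derivative of this ratio has the sign of
$$N(z)=(\Psi'(z)+r)\left((1+r)z-1\right)-(1+r)(\Psi(z)+rz)\,,$$
and $N'(z)=\Psi''(z)((1+r)z-1)<0$.

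If $p_0=0$, then $r=0$. By strict concavity,
$N(z)=\Psi'(z)(z-1)-\Psi(z)<-\Psi(1+)\le0$. So $\sV$ is strictly decreasing.

If $p_0>0$, then $r>0$ and $\lambda_c>0$. Both $A_*=tM_1(t)/\lambda$ and $C_*$
tend to $0$ as $t\to0$, and both tend to $1$ as $t\to\infty$. Thus $\sV$ tends
to $0$ at both ends of $(\lambda_c,m)$. It is positive in between, since
$A_*\ge E\xi_*>C_*$. So the strictly decreasing function $N$ changes sign,
exactly once.
\qed

\noindent
{\bf Proof of Theorem \ref{theo-crit}}
As $\lambda\uparrow m$ we have $t\to\infty$, and $B\sim(m-1)/t$ by
(\ref{eq-tB}). Since $1\ge A\ge\mu\ge\mu_*=t/(t+1)$, both $A$ and $\mu$ tend to
$1$. By Proposition \ref{prop-lower}, Lemma \ref{lem-KL} and (\ref{eq-dec}),
$$B\mu\le J\le B\mu+L\,.$$
As $\sum_kg_kk<\infty$, (\ref{eq-Lsmall}) and dominated convergence give
$tL\to0$. Hence $J\sim B$ and $C=A-J\to1$. By (\ref{eq-rep}),
$\sv\sim B/(2+2r)=(1-q)B/2$. The same argument applies to $\sV$. This proves
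(\ref{eq-crit}).

For (\ref{eq-stable}), write the equation $Eg'(\xi_*)=\lambda$ as
$$m-\lambda=E\left[m-f'\big(1-(1-q)(1-\xi_*)\big)\right].$$
For each $\epsilon\in(0,1)$, the probability
$P(1-\xi_*>\epsilon)=(1-\epsilon)^t$ is exponentially small in $t$. On the
other hand,
$$E(1-\xi_*)^{\gamma-1}=\frac{\Gamma(\gamma)\Gamma(t+1)}{\Gamma(t+\gamma)}
\sim\Gamma(\gamma)\,t^{1-\gamma}\,.$$
Therefore $m-\lambda\sim c\,\Gamma(\gamma)((1-q)/t)^{\gamma-1}$. Substituting
in (\ref{eq-crit}) gives (\ref{eq-stable}).
\qed

\section{The continuous time case}
\label{sec-cont}

The walk studied in \cite{BHOZ} jumps at rate $\lambda$ to the parent and at
rate $1$ to each child. Its jump chain is $\{X_n\}$. Let $\bar\sv(\lambda)$
denote its speed. We show that Corollary \ref{cor-uni} has no analogue for this
walk.

\begin{theorem}
\label{theo-cont}
For all $N\ge1$ and $M>1$, there are an offspring law with bounded support and
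$p_0=0$, and biases $1<\lambda_0<\lambda_1<\cdots<\lambda_{2N}<m$, such that
$\bar\sv(\lambda_i)\ge M\bar\sv(\lambda_j)$ whenever $i$ is odd and $j$ is even.
\end{theorem}
{\bf Proof of Theorem \ref{theo-cont}}
Consider a bounded offspring law with $p_0=0$, and let $1<\lambda<m$. By
transience, the number of jumps toward the root up to time $s$ is asymptotic to
$\lambda s$. These jumps form an asymptotic fraction $(1-\sv)/2$ of all jumps.
Hence $\bar\sv=2\lambda\sv/(1-\sv)$.

Here $r=0$, so $\sv=w=(K+\delta L)/(2\mu-K+\delta L)$. This fraction is
increasing in $\delta L$, so Lemma \ref{lem-KL} gives $\sv\le K/\mu\le B$.
Together with (\ref{eq-w}), this yields
\begin{equation}
\label{eq-cont}
\frac{\lambda B}{1-B}\le\bar\sv(\lambda)\le\frac{2\lambda B}{1-B}\,.
\end{equation}
By (\ref{eq-B}) and (\ref{eq-tB}), $B$ solves $\Theta(B)=1$, where $\Theta$ is
the strictly decreasing function
$$\Theta(b)=\sum_kp_k\frac{k-1}{\lambda-1+kb}\,.$$

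Fix an integer $D\ge1280M$. Give probability $D^{-i}$ to the offspring number
$D^{2i}$, for $1\le i\le N+1$, and give the remaining probability to $1$. Then
$m\ge D^{N+1}$. Set
$$\lambda_{2j}=1+4D^j\quad(0\le j\le N)\,,\qquad
\lambda_{2j-1}=1+D^j/4\quad(1\le j\le N)\,.$$
These biases increase and lie in $(1,m)$.

At $\lambda=\lambda_{2j-1}$, the term $i=j$ alone gives
$\Theta(D^{-j}/4)\ge2(1-D^{-2j})\ge1$. So $B\ge D^{-j}/4$, and
$\bar\sv\ge1/16$ by (\ref{eq-cont}). At $\lambda=\lambda_{2j}$,
$$\Theta(4D^{-j-1})\le\sum_{i=1}^{j}\frac{D^i}{4D^j}
+\sum_{i>j}\frac{D^{-i}}{4D^{-j-1}}\le1\,.$$
So $B\le4D^{-j-1}\le1/2$, and (\ref{eq-cont}) gives
$\bar\sv\le4\lambda B\le80/D\le1/(16M)$.
\qed

\end{document}
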